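# The Weyl law for the dissipative acoustic operator outside a convex obstacle: a corrected statement and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the wave equation outside a strictly convex obstacle with boundary condition $\partial_\nu u=\gamma\,\partial_tu$, where $0<\gamma<1$. Petkov (arXiv:2310.01192) states that the large eigenvalues, and the incoming resonances in logarithmic regions, lie within $O(|\lambda|^{-\infty})$ of the imaginary axis and obey a Weyl law there. We prove the statement about eigenvalues in a stronger form. The other two statements are false as printed, for every such obstacle and every $\gamma$. We show that the resonances lie in an explicit band at positive distance from the axis, and that Petkov's Weyl formula holds in this band with the same constant and remainder. The proof uses one coercivity estimate and two Schur complements. It needs no parametrix and no propagation of singularities.

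## 1. Introduction

### 1.1. Setting and earlier results

Let $d\ge3$ be odd. Let $K\subset\mathbb R^d$ be a bounded convex domain whose $C^\infty$ boundary $\Gamma$ has positive principal curvatures. Put $\Omega=\mathbb R^d\setminus\overline K$, and let $\nu$ be the unit normal pointing into $\Omega$. Fix $\gamma\in C^\infty(\Gamma)$ with $0<\gamma<1$. The dissipative acoustic operator is
$$G(f_1,f_2)=(f_2,\Delta f_1),\qquad \partial_\nu f_1=\gamma f_2\ \text{ on }\Gamma .$$

On compactly supported data, $(\lambda-G)^{-1}$ continues meromorphically from $\operatorname{Re}\lambda<0$ to $\mathbb C$. A *pole* means a pole of this continuation. Poles with $\operatorname{Re}\lambda<0$ are eigenvalues, and the others are *incoming resonances*. The poles are symmetric under complex conjugation. We count them with multiplicity equal to the rank of the residue. Lemma 4 shows that this agrees with the multiplicity counted in [11, (2.7)].

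Improving on Majda [7], Petkov [10] showed that the eigenvalues satisfy $|\operatorname{Re}\lambda|\le C_\epsilon(1+|\operatorname{Im}\lambda|^{1/2+\epsilon})$. The main results of [11], Theorems 1.1 and 1.2, consist of three assertions.

**(A)** For every $N$, all large eigenvalues satisfy $|\operatorname{Re}\lambda|\le B_N(1+|\operatorname{Im}\lambda|)^{-N}$.

**(B)** For every $c>0$, the same holds for the large resonances in
$$M_c=\{0<\operatorname{Re}\lambda\le c\log|\operatorname{Im}\lambda|,\ |\operatorname{Im}\lambda|\ge D_c\}.$$

**(C)** Let $\Lambda=\{|\operatorname{Re}\lambda|\le C_2(1+|\operatorname{Im}\lambda|)^{-2},\ |\operatorname{Im}\lambda|\ge A_2\}$. The number of poles in $\Lambda$ with $|\lambda|\le X$ is
$$2\,\mathcal W X^{d-1}+O(X^{d-2}),\qquad \mathcal W=\frac{\omega_{d-1}}{(2\pi)^{d-1}}\int_\Gamma(1-\gamma^2)^{(d-1)/2}\,dS, \tag{1}$$
where $\omega_{d-1}$ is the volume of the unit ball of $\mathbb R^{d-1}$.

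The 2026 preprint [12] concerns eigenvalues only. Using estimates of Ikawa and a deformation of $\gamma$, it states that there are none. We do not use [12], and we make no claim about low frequencies.

### 1.2. The result

Let $W=d\nu$ be the shape operator of $\Gamma$. Write $H=\operatorname{tr}W$, and let $\kappa_-(y)$ and $\kappa_+(y)$ be the least and greatest eigenvalues of $W(y)$. Define the positive numbers
$$\sigma_-=\min_\Gamma\Big(\frac{\kappa_-}{2\gamma}+\frac{\gamma H}{2(1-\gamma^2)}\Big),\qquad 
\sigma_+=\max_\Gamma\Big(\frac{\kappa_+}{2\gamma}+\frac{\gamma H}{2(1-\gamma^2)}\Big).$$

**Theorem.** *There are $c_*,C,R>0$, depending only on $K$ and $\gamma$, with the following properties. Let $\mathcal P$ be the set of poles with $|\lambda|\ge R$ and $\operatorname{Re}\lambda\le c_*|\lambda|^{1/3}$.*

*(a) Every $\lambda\in\mathcal P$ satisfies*
$$\sigma_--C|\lambda|^{-1/3}\le\operatorname{Re}\lambda\le\sigma_++C|\lambda|^{-1/3}.$$

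*(b) The number of $\lambda\in\mathcal P$ with $|\lambda|\le X$ is given by (1).*

Up to a bounded set, the region defining $\mathcal P$ contains the left half-plane, $\Lambda$, and every $M_c$. The theorem therefore decides all three assertions.

* **(A) is true.** There are no large eigenvalues at all.
* **(B) is false** for every $K$ and $\gamma$, because $M_c$ contains infinitely many resonances with $\operatorname{Re}\lambda\ge\sigma_-/2$. Part (a) is its correct form.
* **(C) is false** for every $K$ and $\gamma$, because $\Lambda$ contains only finitely many poles. Formula (1) holds unchanged if $\Lambda$ is replaced by any $M_c$, or by any strip $|\operatorname{Re}\lambda|\le b$ with $b>\sigma_+$.

So (B) and (C) cannot be proved as printed. What is new here is their disproof, the corrected theorem, and the short proof. The absence of large eigenvalues is already stated in [12].

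### 1.3. An independent check, and the source of the error

This subsection is not used in the proof. Let $K$ be the unit ball of $\mathbb R^3$ and let $\gamma$ be constant. Write $\lambda=iz$ and $l=n+\frac12$.

On spherical harmonics of degree $n$, the exterior Dirichlet-to-Neumann map $N(\lambda)$ is multiplication by $N_n=zh_n'(z)/h_n(z)$, where $h_n(z)=z^{-1/2}H^{(1)}_l(z)$. Zeros of $N_n-\lambda\gamma$ are poles. For $z/l$ in a complex neighbourhood of a point of $(1,\infty)$, Debye's expansion [1] gives
$$N_n=i\sqrt{z^2-l^2}-\frac12-\frac{z^2}{2(z^2-l^2)}+O(l^{-1}).$$
For $\lambda=il/\sqrt{1-\gamma^2}+s$ with $s$ bounded, it follows that
$$N_n-\lambda\gamma=\frac{1-\gamma^2}{\gamma}\,s-\frac{1+\gamma^2}{2\gamma^2}+O(l^{-1}).$$
By Rouché's theorem there is a sequence of resonances with
$$\operatorname{Re}\lambda\to\frac{1+\gamma^2}{2\gamma(1-\gamma^2)}=\sigma_-=\sigma_+ .$$
This already contradicts (B). With their multiplicities $2n+1$ and their conjugates, these resonances supply the whole main term $2(1-\gamma^2)X^2$ of (1).

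Sections 4.3 and 5 of [11] rely on the assertion that the hyperbolic parametrix of $-ihN(i/h)$ is self-adjoint. Its principal symbol is real, but the next term is not. For the ball, the solution $e^{\lambda|x|}/|x|$ shows that $-ihN(i/h)$ acts on constants as exactly $1+ih$. This imaginary term of order $h$ moves the resonances off the axis.

### 1.4. Method and tools

We rotate the distance $\rho$ to $\Gamma$ into the complex plane. The wave $e^{\lambda\gamma\rho}$, which satisfies the boundary condition, then decays. The problem is invertible on a complement of this single mode. Eliminating that complement leaves a lower-order perturbation of $-\Delta_\Gamma+\lambda^2(1-\gamma^2)$.

This replaces the hyperbolic, glancing and elliptic parametrices used in [11]. It also removes the non-trapping resolvent estimates, the input from [10], and the holomorphic extension of pseudodifferential operators.

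Complex scaling up to a convex boundary comes from Sjöstrand–Zworski [14] and Hargé–Lebeau [4]; see Jin [6] for frequency-independent Robin conditions. Splitting off the exponential mode is familiar from self-adjoint Robin problems, as in Pankrashkin–Popoff [9]. The counting method is that of Markus–Matsaev [8]; see also Sjöstrand [13]. We use these ideas but none of the theorems in those papers.

Beyond textbook analysis, we cite two results.

**Gohberg–Sigal theory** ([3]; [2, Appendix C]). Let $T(\lambda)$ be a holomorphic family of Fredholm operators on a connected open set, invertible at some point. Then $T^{-1}$ is meromorphic. Call $\lambda_0$ a *zero* of $T$ if $T(\lambda_0)$ is not invertible. Its multiplicity is
$$\frac1{2\pi i}\operatorname{tr}\oint_{\lambda_0}T^{-1}T'\,d\lambda .$$
This equals the dimension of the space of principal parts at $\lambda_0$ of the functions $T^{-1}h$, with $h$ holomorphic. In particular, invertible holomorphic factors do not change it. The number of zeros inside a contour is constant under continuous deformations through such families that stay invertible on the contour.

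**Hörmander's Weyl law** [5]. Put $w=1-\gamma^2$. Let $\mu_j\ge0$ be given by the eigenvalue problem $-\Delta_\Gamma\phi_j=\mu_j^2\,w\,\phi_j$ on the closed manifold $\Gamma$. Then
$$n_0(x):=\#\{j:\mu_j\le x\}=\mathcal Wx^{d-1}+O(x^{d-2}). \tag{2}$$

## 2. Complex scaling

Put
$$\zeta=e^{3\pi i/4},\qquad \lambda=\zeta\tau,\qquad r=|\lambda|,\qquad \varepsilon=\min\big(\tfrac14,\ \min_\Gamma\kappa_-\big),\qquad \eta=\varepsilon/96 .$$
Note that $\zeta^2=-i$. We work in the connected open set
$$U=\{\lambda:\ r>R,\ |\arg\tau|<\pi/4+\eta r^{-2/3}\}.$$
It contains $\{r>R,\ \operatorname{Im}\lambda\ge0,\ \operatorname{Re}\lambda\le c_*r^{1/3}\}$ with $c_*=\eta/2$. By conjugation symmetry it suffices to study the poles in $U$.

The radius $R$ will be increased finitely many times. Constants depend only on $K$ and $\gamma$. Dot products and pairings $\langle\cdot,\cdot\rangle$ are bilinear, and $\nabla$ is the gradient on $\Gamma$.

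For $\operatorname{Re}\lambda<0$ and $f\in H^{1/2}(\Gamma)$, let $\Phi(\lambda)f\in H^1(\Omega)$ be the solution of $(\lambda^2-\Delta)u=0$ with $u|_\Gamma=f$. Set
$$N(\lambda)=\partial_\nu\Phi(\lambda),\qquad \mathcal C(\lambda)=N(\lambda)-\lambda\gamma:\ H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma).$$
These families are holomorphic. For $u=\Phi(\lambda)f$ and $\psi\in H^1(\Omega)$, Green's formula reads
$$\int_\Omega(\nabla_xu\cdot\nabla_x\psi+\lambda^2u\psi)\,dx+\lambda\int_\Gamma\gamma u\psi=-\langle\mathcal C(\lambda)f,\psi|_\Gamma\rangle. \tag{3}$$

By convexity, $x=y+\rho\nu(y)$ identifies $\overline\Omega$ with $\Gamma\times[0,\infty)$. The metric is $d\rho^2+|(I+\rho W)dy|^2$, and the Jacobian is $J=\det(I+\rho W)\ge1$.

Take first $\tau>0$. In the left side of (3), substitute $\rho=t/\tau$ and $\psi=v/J$, and divide by $\tau$. The result is the form
$$a(u,v)=a_0(u,v)-\iint\big(\operatorname{tr}(MW)\,u_t+M^2\nabla u\cdot\beta\big)\,v,$$
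where
$$a_0(u,v)=\iint\big(u_tv_t+M^2\nabla u\cdot\nabla v-iuv\big)+\zeta\int_\Gamma\gamma\,u(0)v(0).$$
Here $\iint=\int_\Gamma\int_0^\infty dt\,dS$, the function $u(0)$ is the trace at $t=0$, and
$$M=(\tau+tW)^{-1},\qquad \beta=\nabla J/J=t\operatorname{tr}(M\nabla W).$$

These formulas make sense for every $\lambda\in U$. There $\operatorname{Re}\tau\ge r/2$, so
$$|M|\le \frac{C}{r+t},\qquad |\beta|\le \frac{Ct}{r+t}.$$
Let $V$ be the Hilbert space of functions on $\Gamma\times(0,\infty)$ with norm
$$\|u\|_V^2=\|u_t\|^2+\|(r+t)^{-1}\nabla u\|^2+\|u\|^2 ,$$
where $\|\cdot\|$ is the $L^2$ norm. The norm depends on $r$, but the space does not. Since $\int_\Gamma|u(0)|^2\le\|u\|_V^2$, the form $a$ defines a holomorphic family of bounded operators $\mathcal A(\lambda):V\to V'$. The form $a_0$ is symmetric, and
$$|a(u,v)-a_0(u,v)|\le Cr^{-1}\|u\|_V\|v\|_V. \tag{4}$$

For real $\tau>R$ we have $H^1(\Omega)\subset V$, because $J\ge1$. Functions vanishing for large $t$ are dense in $V$. Hence (3) gives
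$$a(\Phi(\lambda)f,v)=-\tau^{-1}\langle\mathcal C(\lambda)f,v(0)\rangle\qquad(v\in V,\ \tau>R). \tag{5}$$

## 3. The estimates

### 3.1. Coercivity

**Lemma 1.** *For each $\lambda\in U$ there is a function $m(t)$ with $|m|+|m'|\le3$ such that*
$$\operatorname{Re}a_0(u,m\bar u)\ge c\,r^{-2/3}\|u\|_V^2$$
*for all $u\in V$ satisfying*
$$\int_\Gamma\gamma|u(0)|^2\le2^{-1/2}\|u_t\|^2. \tag{6}$$

*Proof.* Let $s=1$ if $\operatorname{Im}\tau\le0$, and $s=-1$ otherwise. Put
$$p=\frac t{r+t},\qquad\delta=8\eta r^{-2/3},\qquad m=1+i(\varepsilon p-s\delta).$$

In a real orthonormal basis, $M^2$ is diagonal with entries $z^{-2}=|z|^{-2}e^{i\alpha}$. Here $z=\tau+t\kappa$, and $\kappa$ is a principal curvature. We have
$$r\le|z|\le r+t\kappa,\qquad \operatorname{Re}z^2\ge-2\eta r^{4/3}+t\kappa(r+t\kappa),\qquad \operatorname{Im}z^2=2\operatorname{Re}z\operatorname{Im}\tau .$$
Therefore $\cos\alpha\ge\varepsilon p-\delta/4$ and $s\sin\alpha=|\sin\alpha|$. It follows that
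$$\operatorname{Re}(me^{i\alpha})\ge\cos\alpha-\varepsilon p+\delta|\sin\alpha|\ge\delta/4 .$$
The last step is immediate if $|\sin\alpha|\ge\frac12$. Otherwise $\cos\alpha>\frac34$, and it holds again.

For the other terms of $a_0(u,m\bar u)$ we use
$$\operatorname{Re}m=1,\qquad \operatorname{Re}(-im)\ge\varepsilon p-\delta,\qquad |m'|\le \frac1r,\qquad \operatorname{Re}(\zeta m(0))\ge-\frac{1+\delta}{\sqrt2}.$$
By (6), the boundary term has real part at least $-\frac34\|u_t\|^2$. Hence
$$\operatorname{Re}a_0(u,m\bar u)\ge\varepsilon\Big(\|u_t\|^2+\iint p|u|^2\Big)-\delta\|u\|^2+c\delta\Big\|\frac{\nabla u}{r+t}\Big\|^2-\frac1r\|u\|_V^2. \tag{7}$$

Let $\ell=r^{1/3}$. For $0<t<\ell$ we have $|u(t)|^2\le2|u(t+\ell)|^2+2\ell\int_0^\infty|u_t|^2$. For $t\ge\ell$ we have $p\ge1/(2\ell^2)$. Integrating gives
$$\|u\|^2\le6r^{2/3}\Big(\|u_t\|^2+\iint p|u|^2\Big). \tag{8}$$
Since $6r^{2/3}\delta=\varepsilon/2$, half of the first term in (7) absorbs $\delta\|u\|^2$. By (8), the other half and the gradient term together are at least $cr^{-2/3}\|u\|_V^2$. This absorbs the last term when $R$ is large. ∎

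### 3.2. The exponential mode

Define
$$\varphi(y,t)=(-2\zeta\gamma)^{1/2}e^{\zeta\gamma t},\qquad Ef=\varphi f,\qquad Pu=\int_0^\infty\varphi u\,dt .$$
Then
$$\int_0^\infty\varphi^2\,dt=1,\qquad\int_0^\infty\varphi\nabla\varphi\,dt=0,\qquad\int_0^\infty t\varphi^2\,dt=-\frac1{2\zeta\gamma}. \tag{9}$$

Give $H^1(\Gamma)$ the norm $\|f\|_1^2=\|f\|^2+r^{-2}\|\nabla f\|^2$. The functions $\varphi,\varphi_t,\nabla\varphi$ decay exponentially in $t$, and $(r+t)/r\le1+t$. So $E:H^1(\Gamma)\to V$ and $P:V\to H^1(\Gamma)$ are bounded uniformly in $\lambda$. Since $PE=I$,
$$V=EH^1(\Gamma)\oplus V_0,\qquad V_0=\ker P .$$
This decomposition does not depend on $\lambda$. Put
$$q(f,g)=\int_\Gamma\big(\nabla f\cdot\nabla g+\lambda^2wfg\big).$$

**Lemma 2.** *Let $f,g\in H^1(\Gamma)$ and $v\in V$.*

*(i) Both $a(Ef,v)$ and $a(v,Ef)$ equal $\tau^{-2}q(f,Pv)+O(r^{-1})\|f\|_1\|v\|_V$.*

*(ii) We have*
$$\tau^2a(Ef,Eg)=q(f,g)+\int_\Gamma\Big(\frac{W\nabla f\cdot\nabla g}{\lambda\gamma}-\lambda\gamma Hfg\Big)+O(1)\|f\|_1\|g\|_1 .$$

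*Proof.* Since $\varphi_t=\zeta\gamma\varphi$, integration by parts in $t$ cancels the boundary term and gives
$$\tau^2a_0(Ef,v)=\lambda^2\int_\Gamma wf\,Pv+\iint\tau^2M^2\nabla(\varphi f)\cdot\nabla v. \tag{10}$$
By Taylor's formula, for all $t\ge0$,
$$\tau^2M^2=I+O(t/r)=I-2tW/\tau+O(t^2/r^2),\qquad\tau^2\operatorname{tr}(MW)=\tau H+O(t).$$
Powers of $t$ are absorbed by the decay of $\varphi$.

(i) In (10), replacing $\tau^2M^2$ by $I$ costs $O(r)\|f\|_1\|v\|_V$. So does replacing $\nabla(\varphi f)\cdot\nabla v$ by $\nabla f\cdot\nabla(\varphi v)$, because the difference is $\nabla\varphi\cdot(f\nabla v-v\nabla f)$. What remains is $q(f,Pv)$. Now use (4) and the symmetry of $a_0$.

(ii) Put $v=\varphi g$ in (10) and use the second-order expansion. By (9), the last integral equals
$$\int_\Gamma\Big(\nabla f\cdot\nabla g+\frac{W\nabla f\cdot\nabla g}{\lambda\gamma}\Big)+O(1)\|f\|_1\|g\|_1 .$$
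Indeed, the only term containing $\nabla\varphi$ that could exceed the error is $\varphi\nabla\varphi\cdot\nabla(fg)$, and its integral in $t$ vanishes. In $\tau^2(a-a_0)$, the term with $\operatorname{tr}(MW)$ gives $-\lambda\int_\Gamma\gamma Hfg$ up to the same error. The term with $\beta$ belongs to the error, because $\beta=O(t/r)$. ∎

### 3.3. Two invertible blocks

Let $V_D=\{u\in V:u(0)=0\}$.

**Lemma 3.** *Let $Z=V_D$ or $Z=V_0$. For $\lambda\in U$, the restriction of $a$ to $Z\times Z$ defines an isomorphism $Z\to Z'$ whose inverse has norm $O(r^{2/3})$.*

*Proof.* Inequality (6) is trivial on $V_D$. If $Pu=0$, integration by parts gives
$$u(0)=-\int_0^\infty e^{\zeta\gamma t}u_t\,dt .$$
Since $\int_0^\infty|e^{\zeta\gamma t}|^2dt=1/(\sqrt2\,\gamma)$, the Cauchy–Schwarz inequality gives (6) on $V_0$.

For $u\in V_D$ take $v=m\bar u$. For $u\in V_0$ take $v=m\bar u-EP(m\bar u)$. In both cases $v\in Z$ and $\|v\|_V\le C\|u\|_V$. By (4), and by Lemma 2(i) with $Pu=0$ in the second case, both $a(u,v)$ and $a(v,u)$ equal
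$$a_0(u,m\bar u)+O(r^{-1})\|u\|_V^2 .$$
By Lemma 1, the operator $Z\to Z'$ and its transpose are both bounded below by $cr^{-2/3}$. ∎

## 4. Reduction to the boundary

Let $V=Y\oplus Z$, with $Z$ as in Lemma 3 and $Y$ a fixed closed complement. The Schur complement
$$S=\mathcal A_{YY}-\mathcal A_{YZ}\mathcal A_{ZZ}^{-1}\mathcal A_{ZY}$$
is holomorphic in $U$. If $u\in y+Z$ and $a(u,\cdot)$ vanishes on $Z$, then $\langle Sy,y'\rangle=a(u,y')$ for all $y'\in Y$.

Gaussian elimination transforms $\mathcal A$ into $S\oplus\mathcal A_{ZZ}$ by invertible holomorphic factors. So $S$ is Fredholm exactly when $\mathcal A$ is, and the two have the same zeros with the same multiplicities. We apply this twice.

**First take $Z=V_D$.** The trace identifies $Y$ with $H^{1/2}(\Gamma)$. By (5), $S=-\tau^{-1}\mathcal C(\lambda)$ on the ray $\tau>R$. By the identity theorem, $-\tau S$ is the holomorphic continuation of $\mathcal C$ to $U$.

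**Next take $Z=V_0$ and $Y=EH^1(\Gamma)$.** Put $T=\tau^2S:H^1(\Gamma)\to H^{-1}(\Gamma)$. By Lemma 2(i), the off-diagonal blocks of $\mathcal A$ are $O(r^{-1})$. By Lemma 3, they contribute $O(r^2\cdot r^{-1}\cdot r^{2/3}\cdot r^{-1})$ to $T$. Lemma 2(ii) now gives
$$\langle Tf,g\rangle=q(f,g)+\int_\Gamma\Big(\frac{W\nabla f\cdot\nabla g}{\lambda\gamma}-\lambda\gamma Hfg\Big)+O(r^{2/3})\|f\|_1\|g\|_1. \tag{11}$$
In particular,
$$T=Q+B,\qquad Q=-\Delta_\Gamma+\lambda^2w,\qquad|\langle Bf,g\rangle|\le Cr\|f\|_1\|g\|_1, \tag{12}$$
with $B$ holomorphic.

For $0\le\theta\le1$, the operator $Q+\theta B+2r^2$ is coercive. Hence $Q+\theta B$ is Fredholm of index zero. For large negative $\lambda$, the operator $T$ is itself coercive, so it is invertible.

Thus Gohberg–Sigal theory applies, and $T$ and $\mathcal C$ have the same zeros in $U$ with the same multiplicities. It remains to identify these zeros with the poles.

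**Lemma 4.** *The poles in $U$ are the zeros of $\mathcal C$, with the same multiplicities.*

*Proof.* Green's representation formula expresses $\Phi(\lambda)f$ through layer potentials of $f$ and $N(\lambda)f$. The kernel of the free resolvent $R_0$ is entire, so $\Phi$ continues holomorphically to $U$, with values in $H^1_{\rm loc}(\overline\Omega)$. So does the Dirichlet resolvent $R_Dg=R_0g-\Phi(R_0g|_\Gamma)$.

The equation $(\lambda-G)(u,u_2)=F=(F_1,F_2)$ means
$$u_2=\lambda u-F_1,\qquad(\lambda^2-\Delta)u=F_2+\lambda F_1,\qquad\partial_\nu u-\lambda\gamma u=-\gamma F_1 .$$
Writing $u=R_D(F_2+\lambda F_1)+\Phi f$ and using Green's formula, we get
$$(\lambda-G)^{-1}=\text{holomorphic}-\Psi\,\mathcal C^{-1}\mathcal L,$$
where
$$\Psi f=(\Phi f,\lambda\Phi f),\qquad\langle\mathcal LF,f\rangle=\int_\Omega(F_2+\lambda F_1)\Phi f+\int_\Gamma\gamma F_1f .$$
So every pole is a zero of $\mathcal C$.

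Fix a zero $\lambda_0$. Consider finite sums $s=\sum_{j\ge1}s_j(\lambda-\lambda_0)^{-j}$ with $s_j\in H^{1/2}(\Gamma)$. On these, the map $s\mapsto\operatorname{Res}_{\lambda_0}\Psi s$ is injective. Indeed, applying the differential expression $(G-\lambda_0)^j$ to the image gives $\operatorname{Res}(\lambda-\lambda_0)^j\Psi s$, whose first component has boundary value $s_{j+1}$.

Dually, the jets at $\lambda_0$ of $\mathcal LF$, for $F\in C_c^\infty(\Omega)^2$, are dense among the $H^{-1/2}$-valued jets of any fixed order. To see this, note that a continuous functional on jets has the form $h\mapsto\operatorname{Res}\langle h,s\rangle$. If it annihilates every such $\mathcal LF$, then $\operatorname{Res}\Psi s=0$, so $s=0$.

Hence the principal parts of $\mathcal C^{-1}\mathcal LF$ fill the finite-dimensional space of principal parts of $\mathcal C^{-1}h$, with $h$ holomorphic. By injectivity, the rank of the residue of $(\lambda-G)^{-1}$ equals the dimension of this space. That dimension is the multiplicity of the zero. ∎

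## 5. Proof of part (a)

Let $\lambda=\sigma+ik\in U$ be a pole. Choose $f$ with $T(\lambda)f=0$ and $\|f\|_1=1$, and put $I_f=\int_\Gamma w|f|^2$. Testing (12) with $g=\bar f$ gives
$$\|\nabla f\|^2+\lambda^2I_f=O(r).$$
Thus $r^{-2}\|\nabla f\|^2\le\|f\|^2+O(1/r)$, and so $I_f\ge c>0$.

Consequently $(\lambda-i\mu)(\lambda+i\mu)=O(r)$, where $\mu=\|\nabla f\|/\sqrt{I_f}$ is real. One of the two factors has modulus at least $r$, so the other is $O(1)$. Hence $\sigma=O(1)$. Since $\lambda\in U$, it follows that $k=r+O(1)$ and $\lambda^2=-r^2+O(r)$.

Next test (12) with $g=\psi\bar f$, where $\psi$ is a fixed real Lipschitz function. This gives
$$r^{-2}\int_\Gamma\psi|\nabla f|^2=\int_\Gamma\psi w|f|^2+O(1/r). \tag{13}$$

Finally take $g=\bar f$ in (11), take imaginary parts, and divide by $k$:
$$2\sigma I_f=\int_\Gamma\Big(\frac{W\nabla f\cdot\nabla\bar f}{r^2\gamma}+\gamma H|f|^2\Big)+O(r^{-1/3}).$$
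Use $\kappa_-\le W\le\kappa_+$, and apply (13) with the Lipschitz functions $\psi=\kappa_\pm/\gamma$. The integral then lies between $2\sigma_-I_f-O(1/r)$ and $2\sigma_+I_f+O(1/r)$. Dividing by $2I_f$ proves (a). ∎

## 6. Proof of part (b)

Write $\lambda=iz$, and regard all operators as functions of $z$. Expand $f=\sum f_j\phi_j$, with the $\phi_j$ real and orthonormal in $L^2(w\,dS)$. Then $Q=\operatorname{diag}(\mu_j^2-z^2)$.

In this section $H^1(\Gamma)$ carries the norm $\big(\sum(\mu_j+r)^2|f_j|^2\big)^{1/2}$, which is comparable to $r\|f\|_1$. The space $H^{-1}(\Gamma)$ carries the dual norm. By (12), $\|B\|\le C_0/r$ for some constant $C_0>0$. Fix
$$D_0=24C_0,\qquad L=D_0+1,\qquad b=\max(192L,\ \sigma_++2).$$

Choose a fixed large $x_0\ge b+1$ such that the half-strip $\{\operatorname{Re}z>x_0-1,\ |\operatorname{Im}z|<b+1\}$ corresponds to a subset of $U$. For $x>x_0+2L$, let
$$\mathcal R=\{x_0\le\operatorname{Re}z\le x,\ |\operatorname{Im}z|\le b\}.$$
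We show that $T$ has $n_0(x)+O(x^{d-2})$ zeros in $\mathcal R$. By avoiding a discrete set of values of $x_0$ and $x$, we may assume that no zero lies on a vertical side. The remaining values of $x$ follow by monotonicity.

**Step 1: open two gaps.** If $|\mu_j-x_*|<L$ for some $x_*\in\{x_0,x\}$, put $\tilde\mu_j=x_*+L$. Otherwise put $\tilde\mu_j=\mu_j$. Set
$$\tilde Q=\operatorname{diag}(\tilde\mu_j^2-z^2),\qquad F=\tilde Q-Q,\qquad\tilde T=\tilde Q+B=T+F .$$
The operator $F$ does not depend on $z$, and $\|F\|\le4L/r$. By (2), its rank $n$ is $O(x^{d-2})$.

Suppose that $z$ lies in the half-strip, at distance at least $D\in[D_0,b]$ from every $\tilde\mu_j$. Since $\mu_j+r\le\tilde\mu_j+2r$,
$$\mu_j+r\le3|\tilde\mu_j+z|,\qquad\mu_j+r\le\frac{4r}D|\tilde\mu_j-z| .$$
So $\|\tilde Q^{-1}\|\le12r/D$ and $\|\tilde Q^{-1}B\|\le\frac12$. Hence $\tilde Q+\theta B$ is invertible for $0\le\theta\le1$, and
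$$\|\tilde T^{-1}F\|\le96L/D. \tag{14}$$

This applies with $D=b$ on the horizontal sides of $\mathcal R$. It applies with $D=D_0$ on the neighbourhoods
$$\mathcal N_*=\{|\operatorname{Re}z-x_*|<1,\ |\operatorname{Im}z|<b+1\}$$
of the vertical sides. Deforming $\theta$ from $1$ to $0$, we see that $\tilde T$ has as many zeros in $\mathcal R$ as $\tilde Q$. That number is
$$\#\{j:x_0<\tilde\mu_j<x\}=n_0(x)+O(x^{d-2}).$$

**Step 2: remove the finite-rank term.** Near $\partial\mathcal R$ define $\mathcal D=\det(I-\tilde T^{-1}F)$. Since $T'=\tilde T'$, cyclicity of the trace gives
$$\mathcal D'/\mathcal D=\operatorname{tr}\big(T^{-1}T'-\tilde T^{-1}\tilde T'\big).$$
So the numbers of zeros of $T$ and $\tilde T$ in $\mathcal R$ differ by the winding number of $\mathcal D$ along $\partial\mathcal R$. We show that this is $O(n+1)$.

On a horizontal side, $\tilde T^{-1}F$ has rank $n$ and, by (14), norm at most $\frac12$. So $\operatorname{tr}\log(I-\tilde T^{-1}F)$ is a continuous logarithm of $\mathcal D$, of modulus at most $n$. Thus $\arg\mathcal D$ changes by at most $2n$ along the side, and $|\mathcal D|\ge e^{-n}$ at the corners.

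On a vertical side we use Backlund's classical device. By (14), $\mathcal D$ is holomorphic on $\mathcal N_*$ and $|\mathcal D|\le e^{Cn}$ there. Let $h(s)=e^{i\vartheta}\mathcal D(x_*+is)$, with the real number $\vartheta$ chosen so that $h(b)>0$. The function
$$g(s)=h(s)+\overline{h(\bar s)}$$
is holomorphic on the fixed rectangle $\{|\operatorname{Re}s|<b+1,\ |\operatorname{Im}s|<1\}$. It satisfies $|g|\le2e^{Cn}$ and $g(b)\ge2e^{-n}$.

Map this rectangle conformally onto a disc, sending $b$ to the centre. Jensen's formula then shows that $g$ has $O(n)$ zeros on $[-b,b]$. On this interval $g=2\operatorname{Re}h$, so $\arg h$ changes by at most $\pi$ between consecutive zeros. The change of $\arg\mathcal D$ along the side is therefore $O(n+1)$.

**Conclusion.** By Steps 1 and 2 and formula (2), $T$ has $\mathcal Wx^{d-1}+O(x^{d-2})$ zeros in $\mathcal R$. By Section 4 and part (a), these zeros correspond, up to a fixed finite set, to the poles in $\mathcal P$ with $0\le\operatorname{Im}\lambda\le x$. Those poles satisfy $|\lambda|=\operatorname{Im}\lambda+O(1)$. Adding their complex conjugates gives (1). ∎
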